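\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Random matching under a Poincar\'e inequality: Ajtai--Koml\'os--Tusn\'ady, Shor--Yukich and Leighton--Shor theorems in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

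\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a doubling probability measure on a compact metric space of diameter one, supporting a $(1,1)$-Poincar\'e inequality, and let $\mu_n$ be the empirical measure of $n$ independent samples. We prove that for all $n\ge1$ and $1<p<\infty$,
\[
\E W_p^p(\mu_n,\mu)\simeq\int_X\left(\int_0^1\frac{r\,dr}{1+n\mu(B(x,r))}\right)^{p/2}d\mu(x).
\]
No curvature bound or Ahlfors regularity is needed. For each $p$ a weaker Poincar\'e inequality suffices, and for $p>2$ we find its optimal exponent.

For $p=\infty$, we show that $\E W_\infty(\mu_n,\mu)$ is comparable to the expected covering radius of the sample when balls grow faster than a power greater than two. In Ahlfors $Q$-regular spaces, the order is $n^{-1/2}$ for $Q<2$ and $(\log n/n)^{1/Q}$ for $Q>2$.

For $Q=2$, the volumes of balls do not determine the order. The Leighton--Shor lower bound $(\log n)^{3/4}n^{-1/2}$ holds in every such space, but the optimal general upper bound is $(\log n)n^{-1/2}$, and a Laakso space attains it.
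\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be independent points with law $\mu$, and put $\mu_n:=\frac1n\sum_i\delta_{\xi_i}$. The random matching problem asks for the size of the Wasserstein distance
\[
W_p(\mu_n,\mu):=\min_\pi\|d\|_{L^p(\pi)},\qquad 1\le p\le\infty,
\]
where $d$ is the metric and $\pi$ runs over the couplings of $\mu_n$ and $\mu$. For Lebesgue measure on $[0,1]^Q$ and finite $p$, the answer is
\begin{equation}\label{eq:AKT}
\E W_p(\mu_n,\mu)\simeq
\begin{cases}
n^{-1/2},&Q<2,\\
(\log n)^{1/2}\,n^{-1/2},&Q=2,\\
n^{-1/Q},&Q>2.
\end{cases}
\end{equation}
The planar case is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}; see \cite{Ta,Le,GT} for the others. For $p=\infty$, known as bottleneck or minimax matching, Leighton and Shor \cite{LS} found the order $(\log n)^{3/4}n^{-1/2}$ in the square. Shor and Yukich \cite{SY} found the order $(\log n/n)^{1/Q}$ for $Q\ge3$.

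For other measures, one method is to move mass along a tree of partitions \cite{Du,BLG,FG,WB}. If balls of radius $r$ have measure comparable to $r^Q$, this gives
\[
n^{-1/Q}\lesssim\E W_p(\mu_n,\mu)\lesssim n^{-1/\max\{Q,2p\}},
\]
up to a logarithm when $Q=2p$. The bounds differ by a power of $n$ when $Q<2p$, and they say nothing about $W_\infty$ from above. The sharp results in this range have relied on smooth or Euclidean structure. The PDE method of Ambrosio, Stra and Trevisan \cite{AST}, see also \cite{Le,Bo}, applies to manifolds, and its synthetic version assumes a lower Ricci curvature bound \cite[Section~6]{AST}. Ambrosio, Goldman and Trevisan \cite{AGT} treat positive H\"older densities on planar Lipschitz domains. They list the extension to less regular domains and densities as an open problem, and point out that some connectivity is necessary. For $W_\infty$, Garc\'ia Trillos and Slep\v cev \cite{GS} treat densities bounded away from $0$ and $\infty$ on Lipschitz domains. On the line much more is known \cite{BL,LLL}.

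This leaves the problem of finding the order of the matching cost on a nonsmooth space, or for a degenerate density, when the dimension is at most $2p$. We solve it for $1<p<\infty$ and all doubling measures whose connectivity is expressed by a Poincar\'e inequality. We also obtain sharp results for $p=1$ and $p=\infty$. Limiting constants are not considered.

Throughout, $(X,d)$ is a compact metric space, rescaled to have diameter $1$, and $\mu$ is a doubling Borel probability measure on $X$. We write $p'$ for the conjugate exponent and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. The \emph{data} are the constants in the hypotheses on $(X,d,\mu)$; see Section~\ref{sec:prelim} for definitions. Set
\[
S_n(x):=\left(\int_0^1\frac{r\,dr}{1+n\mu(B(x,r))}\right)^{1/2}.
\]
Our first main result expresses the cost through this function.

\begin{theorem}\label{thm:finite}
Let $1\le p<\infty$, and suppose that $(X,d,\mu)$ supports a $(1,\min\{2,p'\})$-Poincar\'e inequality. If $p>1$, then for every $n\ge1$,
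\begin{equation}\label{eq:main}
\E W_p(\mu_n,\mu)\simeq\big(\E W_p^p(\mu_n,\mu)\big)^{1/p}\simeq\|S_n\|_p.
\end{equation}
If $p=1$, then
\[
\|S_n\|_2^3\,\|S_n\|_4^{-2}\lesssim\E W_1(\mu_n,\mu)\lesssim\|S_n\|_1.
\]
The comparison constants are determined by $p$ and the data.
\end{theorem}

For $p>2$, the exponent $p'$ cannot be increased, see Remark~\ref{rem:sharp}. If $\mu$ is Ahlfors $Q$-regular, then $S_n(x)^2\simeq\int_0^1r(1+nr^Q)^{-1}dr$ for all $x$. Evaluating this integral gives the following.

\begin{corollary}\label{cor:AKT}
If, in addition, $\mu$ is Ahlfors $Q$-regular, then \eqref{eq:AKT} holds for all $n\ge2$, the case $p=1$ included.
\end{corollary}

Theorem~\ref{thm:finite} applies to closed manifolds of nonnegative Ricci curvature, however collapsed, with constants depending only on $p$ and the dimension. It also applies to compact connected sub-Riemannian manifolds \cite{NSW,Je} and to degenerate weights. For example, on a flat two-dimensional torus take the density proportional to $|x|^a$, where $a>0$ and $|x|$ is the distance to a fixed point. This measure supports a $(1,1)$-Poincar\'e inequality \cite[Section~10]{BBL}, and $\mu(B(x,r))\simeq r^2(|x|+r)^a$. Hence $S_n(x)^2\simeq n^{-1}t^{-a}\log(1+nt^{2+a})$ with $t=\max\{|x|,n^{-1/(2+a)}\}$, and
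\[
\E W_p(\mu_n,\mu)\simeq
\begin{cases}
(\log n)^{1/2}\,n^{-1/2},&1<p<2+4/a,\\
(\log n)^{1/2+1/p}\,n^{-1/2},&p=2+4/a,\\
n^{-1/p-1/(2+a)},&p>2+4/a.
\end{cases}
\]

We turn to $p=\infty$. The covering radius $R_n:=\max_{x\in X}\min_id(x,\xi_i)$ is an obvious lower bound for $W_\infty(\mu_n,\mu)$. Above dimension two it has the right order.

\begin{theorem}\label{thm:cover}
Suppose that $(X,d,\mu)$ supports a $(1,1)$-Poincar\'e inequality, and that for some $\alpha>2$ and $c_\alpha>0$,
\begin{equation}\label{eq:growth}
\mu(B(x,R))\ge c_\alpha(R/r)^\alpha\mu(B(x,r)),\qquad x\in X,\quad 0<r\le R\le1.
\end{equation}
Then there is $C$, determined by the data, such that for all $n\ge1$ and $h>0$,
\[
\Prob(W_\infty(\mu_n,\mu)>Ch)\le8\,\Prob(R_n>h).
\]
In particular, $\E W_\infty(\mu_n,\mu)\simeq\E R_n$.
\end{theorem}

For regular measures we can treat every dimension.

\begin{theorem}\label{thm:infty}
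Suppose that $\mu$ is Ahlfors $Q$-regular and supports a $(1,1)$-Poincar\'e inequality. For $n\ge2$, with constants determined by the data, the following hold.
\begin{enumerate}
\item[(i)] If $Q<2$, then $\E W_\infty(\mu_n,\mu)\simeq n^{-1/2}$.
\item[(ii)] If $Q>2$, then $\E W_\infty(\mu_n,\mu)\simeq(\log n/n)^{1/Q}$.
\item[(iii)] If $Q=2$, then
\[
\frac{(\log n)^{3/4}}{\sqrt n}\lesssim\E W_\infty(\mu_n,\mu)\lesssim\frac{\log n}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

The lower bound in (iii) is attained by the square \cite{LS}. Thus no two-dimensional space in this class has a better order of bottleneck matching than the plane. It may have a worse one:

\begin{theorem}\label{thm:laakso}
There is a compact Ahlfors $2$-regular space supporting a $(1,1)$-Poincar\'e inequality in which $\E W_\infty(\mu_n,\mu)\simeq(\log n)n^{-1/2}$.
\end{theorem}

Consequently, no formula like \eqref{eq:main} can hold for $p=\infty$. We do not characterize the spaces in which the Leighton--Shor order is attained.

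Bounding $W_p$ by a negative Sobolev norm is a known technique \cite{Pe,AST,Le}. We estimate that norm by a random vector field obtained from the Poincar\'e inequality and the Hahn--Banach theorem, so no gradient bound for the heat kernel enters. Lower bounds from test functions with many scales go back to \cite{AKT,LS}; see also \cite{Ta}. The known constructions for $p=\infty$ perturb curves in the plane. We use level sets of a random Lipschitz function, and we count them through the fact that a nontrivial set splits many balls at every scale. This fact is due to Myyryl\"ainen, P\'erez and Weigt \cite[Lemma~3.1]{MPW} in Euclidean space, and to Kline, Lahti, Li and Zhou \cite[Lemma~3.1]{KLLZ} in metric spaces.

Section~\ref{sec:prelim} collects the background and two transport estimates. The two halves of Theorem~\ref{thm:finite} are proved in Sections~\ref{sec:upper} and \ref{sec:lower}. Section~\ref{sec:bottleneck} contains Theorem~\ref{thm:cover} and all of Theorem~\ref{thm:infty} except the lower bound in (iii), which occupies Section~\ref{sec:LS}. Theorem~\ref{thm:laakso} is proved in Section~\ref{sec:laakso}.

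\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures and Poincar\'e inequalities}

The measure $\mu$ is \emph{doubling} if $0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))$ for all $x$ and $r>0$. It is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))\simeq r^Q$ for all $x$ and $0<r\le1$. The constants $c$, $C$ and those implicit in $\lesssim$, $\simeq$ depend only on the data and on the exponents involved. We write $f_A=\fint_Af\,d\mu$ for an average and $\MM$ for the uncentered maximal operator, which is bounded on $L^t(\mu)$ for $t>1$.

For a Lipschitz function $f$, let $\Lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. This vanishes at density points of any level set of $f$, hence almost everywhere on that level set. The space supports a \emph{$(1,q)$-Poincar\'e inequality} if there are $C_P,\tau\ge1$ such that
\[
\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu\le C_Pr\left(\fint_{B(x,\tau r)}(\Lip f)^q\,d\mu\right)^{1/q}
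\]
for all balls and all Lipschitz $f$. This is equivalent to the definition by upper gradients \cite{Ke}, and it implies that $X$ is connected. We use three further consequences, all quantitative; see also \cite{HKST}.
\begin{enumerate}
\item[(P1)] If $q>1$, the inequality also holds with some exponent smaller than $q$ \cite{KZ}.
\item[(P2)] There are an integer $k_*\le C$ and a linear map $D$ from Lipschitz functions to $L^\infty(\mu;\R^{k_*})$ such that $|Df|\simeq\Lip f$ a.e. Moreover, $\Lip f\le g$ a.e.\ for every bounded upper gradient $g$ of $f$ \cite[Theorems~4.38 and 6.1]{Ch}.
\item[(P3)] If $f$ is Lipschitz and $g=(\MM|Df|^q)^{1/q}$, then $|f(x)-f(y)|\lesssim d(x,y)(g(x)+g(y))$ for all $x,y\in X$ \cite[Theorem~3.2]{HK}.
\end{enumerate}

\subsection{Dyadic cubes and the sample}

Fix $\delta=1/16$. By \cite[Theorem~2.2]{HyK}, there are nested Borel partitions $\Dd_k$ of $X$, $k\ge0$, with $\Dd_0=\{X\}$, such that each \emph{cube} $I\in\Dd_k$ satisfies
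\[
B(z_I,\ell(I)/3)\subset I\subset B(z_I,2\ell(I)),\qquad\ell(I):=\delta^k,
\]
for some point $z_I$. Let $\ch(I)$ be the set of cubes of $\Dd_{k+1}$ contained in $I$. By connectedness, $I$ has diameter at least $\ell(I)/3$, whereas its children have diameter at most $\ell(I)/4$. So $I$ has at least two children, and doubling gives
\[
c\le\mu(J)/\mu(I)\le1-c,\qquad J\in\ch(I).
\]
The balls $B_I:=B(z_I,2\tau\ell(I))$, $I\in\Dd_k$, have bounded overlap. The $(1,q)$-Poincar\'e inequality yields
\begin{equation}\label{eq:child}
|f_J-f_I|\lesssim\ell(I)\left(\fint_{B_I}(\Lip f)^q\,d\mu\right)^{1/q},\qquad J\in\ch(I).
\end{equation}

Let $n_I:=n\mu_n(I)$, and let $\FF_k$ be generated by the numbers $n_I$, $I\in\Dd_k$. Given $\FF_k$, the vectors $(n_J)_{J\in\ch(I)}$, $I\in\Dd_k$, are independent and multinomial, with $n_I$ trials and probabilities $\mu(J)/\mu(I)$. For $J\in\ch(I)$ and $I\in\Dd_k$, put
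\[
\Delta_J:=\mu_n(J)-\frac{\mu(J)}{\mu(I)}\mu_n(I),\qquad s_I:=\frac{\ell(I)}{\sqrt{n\mu(I)}}.
\]
Then $\E[\Delta_J|\FF_k]=0$. Hoeffding's inequality and the usual binomial moment bound give, for $t>0$,
\begin{equation}\label{eq:binom}
\Prob\big(|n\Delta_J|>t\sqrt{n_I}\,\big|\,\FF_k\big)\le2e^{-2t^2},\qquad \E n_I^t\le C_t(1+n\mu(I))^t.
\end{equation}
In the other direction, if $Y$ is binomial with $j$ trials and success probability in $[c,1-c]$, then
\begin{equation}\label{eq:anti}
\inf_{a\in\R}\E|Y-a|\gtrsim\sqrt j.
\end{equation}
Indeed, for an independent copy $Y'$, the second moment of $Y-Y'$ is comparable to $j$ and the fourth is $O(j^2)$. Hence $2\E|Y-a|\ge\E|Y-Y'|\gtrsim\sqrt j$ by H\"older's inequality.

For a finite partition $\mathcal P$ of $X$ into cubes, define
\[
\nu_{\mathcal P}:=\sum_{L\in\mathcal P}\frac{\mu_n(L)}{\mu(L)}\,\mu|_L,
\]
and let $\TT(\mathcal P)$ consist of the cubes that strictly contain a member of $\mathcal P$. Then
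\begin{equation}\label{eq:telescope}
\int f\,d(\nu_{\mathcal P}-\mu)=\sum_{I\in\TT(\mathcal P)}\sum_{J\in\ch(I)}\Delta_J(f_J-f_I).
\end{equation}
To see this, integrate the identity $\sum_Lf_L\chi_L=f_X+\sum_I\sum_J(f_J-f_I)\chi_J$ against $\mu_n$, and use $\sum_{J\in\ch(I)}\mu(J)(f_J-f_I)=0$.

\subsection{Transport estimates}

The next lemma is a metric version of estimates from \cite{Pe,Le}.

\begin{lemma}\label{lem:transport}
Suppose that $X$ supports a Poincar\'e inequality. Let $1\le p\le\infty$, and let $\nu$ be a probability measure such that $\int f\,d(\nu-\mu)\le K\|\Lip f\|_{p'}$ for all Lipschitz $f$.
\begin{enumerate}
\item[(i)] If $p<\infty$, then $W_p(\nu,\mu)\le pK$.
\item[(ii)] If $p=\infty$ and $\nu\ge\mu/2$, then $W_\infty(\nu,\mu)\le2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $W=W_p(\nu,\mu)$, assume $W>0$, and let $\pi$ be an optimal coupling with first marginal $\mu$. Kantorovich duality provides Lipschitz functions with $\varphi(x)+\psi(y)\le d(x,y)^p$ everywhere and equality $\pi$-a.e. At a pair where equality holds,
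\[
g(x):=\limsup_{z\to x}\frac{(\varphi(z)-\varphi(x))_+}{d(z,x)}\le p\,d(x,y)^{p-1},
\]
with $0^0=1$. The function $g$ is an upper gradient of $\varphi$: at a point of differentiability of $\varphi$ along a unit speed curve, move in the direction in which $\varphi$ increases. By (P2), $\|\Lip\varphi\|_{p'}\le pW^{p-1}$. Since $\psi\le-\varphi$,
\[
W^p=\int\varphi\,d\mu+\int\psi\,d\nu\le\int\varphi\,d(\mu-\nu)\le KpW^{p-1}.
\]

(ii) Let $h>2K$ and let $A$ be closed. Put $E=\{x:0<\dist(x,A)\le h\}$ and $f=(1-\dist(\cdot,A)/h)_+$. Then $\Lip f\le\chi_E/h$ a.e., so
\[
\nu(A)+\frac12\int_Ef\,d\mu\le\int f\,d\nu\le\mu(A)+\int_Ef\,d\mu+\frac12\mu(E).
\]
Thus $\nu(A)\le\mu(A\cup E)$. By Strassen's theorem, this inequality for all closed $A$ implies $W_\infty(\nu,\mu)\le h$.
\end{proof}

\section{The upper bound for finite exponents}\label{sec:upper}

This section and the next work under the hypotheses of Theorem~\ref{thm:finite}. By (P1), we may fix $1<q<\min\{2,p'\}$ for which the $(1,q)$-Poincar\'e inequality holds.

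Let $\TT:=\{I:n\mu(I)\ge1\}$, a finite family containing $X$. Let $\mathcal P$ be the partition formed by the maximal cubes outside $\TT$. Then $\TT=\TT(\mathcal P)$, and $c\le n\mu(L)<1$ for $L\in\mathcal P$. Set
\[
\nu:=\nu_{\mathcal P},\qquad S:=\Big(\sum_{I\in\TT}s_I^2\chi_I\Big)^{1/2},\qquad\rho:=\sum_{L\in\mathcal P}\ell(L)\chi_L.
\]
If $I_k\in\Dd_k$ contains $x$, doubling gives $S_n(x)^2\simeq\sum_{k\ge0}\delta^{2k}/(1+n\mu(I_k))$. The terms with $I_k\in\TT$ are comparable to $s_{I_k}^2$. The others have sum comparable to $\rho(x)^2$, and hence to the last term with $I_k\in\TT$. Therefore
\begin{equation}\label{eq:S}
\rho\lesssim S\simeq S_n.
\end{equation}
Transporting mass within each $L\in\mathcal P$, we also have
\begin{equation}\label{eq:local}
\E W_p^p(\mu_n,\nu)\le4^p\|\rho\|_p^p.
\end{equation}

We need a lemma, of a type familiar from the theory of Hardy spaces, that replaces unbounded bumps by characteristic functions.

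\begin{lemma}\label{lem:bumps}
Let $a>0$ and $b>\max\{a,1\}$. For $I\in\TT$, let $c_I>0$, and let $u_I\ge0$ vanish outside $B_I$ and satisfy $\fint_{B_I}u_I^b\,d\mu\le1$. Then $G:=\sum c_Iu_I$ and $F:=\sum c_I\chi_I$ satisfy $\int G^a\,d\mu\lesssim\int F^a\,d\mu$.
\end{lemma}

\begin{proof}
The case $a=1$ follows from H\"older's inequality. If $a>1$, then for $w\ge0$,
\[
\int Gw\,d\mu\lesssim\sum_Ic_I\mu(I)\Big(\fint_{B_I}w^{b'}d\mu\Big)^{1/b'}\le\int F\,(\MM w^{b'})^{1/b'}d\mu\lesssim\|F\|_a\|w\|_{a'},
\]
because $b'<a'$. If $a<1$, take $w=(\MM F^{a/2})^{2(a-1)/a}$. On $B_I$ we have $\MM F^{a/2}\gtrsim\fint_IF^{a/2}d\mu$. Jensen's inequality for a negative power then gives $w\lesssim\fint_IF^{a-1}d\mu$ on $B_I$. Hence
\[
\int Gw\,d\mu\lesssim\sum_Ic_I\int_IF^{a-1}d\mu=\int F^a\,d\mu.
\]
By H\"older's inequality and the maximal theorem,
\[
\int G^a\,d\mu\le\Big(\int Gw\,d\mu\Big)^a\Big(\int(\MM F^{a/2})^2d\mu\Big)^{1-a}\lesssim\int F^a\,d\mu.\qedhere
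\]
\end{proof}

\begin{proposition}\label{prop:field}
There is a random field $V:X\to\R^{k_*}$ such that
\[
\int f\,d(\nu-\mu)=\int Df\cdot V\,d\mu
\]
for all Lipschitz $f$, and $\E\|V\|_t^t\lesssim\|S\|_t^t$ for $t=p$ and $t=2$.
\end{proposition}

\begin{proof}
Let $I\in\TT$ and $J\in\ch(I)$. By \eqref{eq:child}, the map $Df|_{B_I}\mapsto f_J-f_I$ is a well-defined bounded functional on a subspace of $L^q(B_I;\R^{k_*})$. The Hahn--Banach theorem gives a deterministic field $U_J$, vanishing outside $B_I$, with
\[
f_J-f_I=\frac{\ell(I)}{\mu(I)}\int Df\cdot U_J\,d\mu,\qquad\fint_{B_I}|U_J|^{q'}d\mu\lesssim1.
\]
By \eqref{eq:telescope}, the required identity holds for
\[
V:=\sum_kV_k,\qquad V_k:=\sum_{I\in\TT\cap\Dd_k}\sum_{J\in\ch(I)}\frac{\ell(I)}{\mu(I)}\Delta_JU_J.
\]
Fix $x$ and put $\bar t=\max\{t,2\}$. The $V_k(x)$ are martingale differences, and each has boundedly many nonzero terms. Since $n\mu(I)\ge1$, \eqref{eq:binom} gives $\|\Delta_J\|_{L^{\bar t}(\Prob)}\lesssim\sqrt{\mu(I)/n}$. The inequalities of Burkholder and Minkowski now yield
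\[
\|V(x)\|_{L^t(\Prob)}^2\lesssim\sum_k\|V_k(x)\|_{L^{\bar t}(\Prob)}^2\lesssim\sum_{I\in\TT}s_I^2\sum_{J\in\ch(I)}|U_J(x)|^2.
\]
As $q'>\max\{p,2\}$, we finish by applying Lemma~\ref{lem:bumps} with $a=t/2$ and $b=q'/2$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:finite}]
Proposition~\ref{prop:field} and Lemma~\ref{lem:transport}(i) give $W_p(\nu,\mu)\lesssim\|V\|_p$, and so
\begin{equation}\label{eq:upper}
\E W_p^p(\nu,\mu)\lesssim\|S\|_p^p.
\end{equation}
Combine this with \eqref{eq:S}, \eqref{eq:local} and the triangle inequality.
\end{proof}

\section{The lower bound for finite exponents}\label{sec:lower}

We first reduce the problem to $\nu$.

\begin{lemma}\label{lem:reduce}
We have $\E W_p(\nu,\mu)\lesssim\E W_p(\mu_n,\mu)$.
\end{lemma}

\begin{proof}
If $L\in\mathcal P$ contains no sample point, then all the mass in $B(z_L,\ell(L)/6)$ must travel a distance of at least $\ell(L)/6$. Thus
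\[
W_p^p(\mu_n,\mu)\gtrsim Y:=\sum_{L\in\mathcal P:\,n_L=0}\ell(L)^p\mu(L).
\]
Since $\mu(L)\le\min\{1/n,1-c\}$, each $L$ is empty with probability bounded below. Also $Y\le\|\rho\|_p^p$, so $\E Y^{1/p}\ge\|\rho\|_p^{1-p}\E Y\gtrsim\|\rho\|_p$. The lemma now follows from \eqref{eq:local}.
\end{proof}

For each $I\in\TT$, fix a child $I^*$ and let $\phi_I:=(\ell(I^*)/3-d(\cdot,z_{I^*}))_+$. This function vanishes outside $I^*$, its average over $I^*$ is comparable to $\ell(I)$, and $|D\phi_I|\lesssim\chi_I$ a.e. The next lemma provides signs that are correlated with the sample but exactly independent of each other.

\begin{lemma}\label{lem:signs}
On an enlarged probability space there are independent symmetric signs $\sigma_I$, $I\in\TT$, such that
\[
\E\Big[\sigma_I\int\phi_I\,d(\nu-\mu)\Big]\gtrsim s_I\mu(I).
\]
\end{lemma}

\begin{proof}
Let $\omega_I$ be uniform on $(0,1)$, independent of each other and of the sample. For $I\in\TT\cap\Dd_k$, let $\sigma_I=1$ if $n_{I^*}+\omega_I$ exceeds its conditional median given $\FF_k$, and let $\sigma_I=-1$ otherwise. Condition on $\FF_k$ and on the $\omega$'s of earlier generations. Then the earlier signs are determined, and the signs of generation $k$ are independent and symmetric. So all the signs are independent and symmetric.

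Let $j$ be the integer part of the median. Then $\sigma_I(n_{I^*}-j)=|n_{I^*}-j|$, and \eqref{eq:anti} gives $\E[\sigma_In_{I^*}|\FF_k]\gtrsim\sqrt{n_I}$. Since $\E n_I\ge1$, we have $\E n_I^2\le2(\E n_I)^2$, and so $\E\sqrt{n_I}\gtrsim\sqrt{n\mu(I)}$ by H\"older's inequality. Finally, $I^*$ is a union of members of $\mathcal P$. Hence, given $\FF_{k+1}$ and the $\omega$'s, the mean of $\int\phi_I\,d\nu$ is $\mu_n(I^*)\fint_{I^*}\phi_I\,d\mu$. As $\E\sigma_I=0$, the expectation in the lemma is at least $c\,\ell(I)\sqrt{\mu(I)/n}=c\,s_I\mu(I)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:finite}]
For deterministic $a_I\ge0$, put
\[
f:=\sum_{I\in\TT}a_I\sigma_I\phi_I,\qquad g:=(\MM|Df|^q)^{1/q},\qquad\Lambda:=\Big(\sum_{I\in\TT}a_I^2\chi_I\Big)^{1/2}.
\]
Lemma~\ref{lem:signs}, the maximal theorem and Khintchine's inequality give
\begin{equation}\label{eq:test}
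\E\int f\,d(\nu-\mu)\gtrsim\sum_Ia_Is_I\mu(I),\qquad\E\|g\|_t^t\lesssim\|\Lambda\|_t^t\quad(q<t<\infty).
\end{equation}
Write $W=W_p(\nu,\mu)$. By Lemma~\ref{lem:reduce} and \eqref{eq:S}, it is enough to bound $\E W$ from below in terms of $S$.

\medskip\noindent\emph{The case $p>1$.} Choose $a_I=s_I\fint_IS^{p-2}d\mu$, so that $\sum a_Is_I\mu(I)=\|S\|_p^p$. Let $E_k$ denote averaging over the cubes of $\Dd_k$, and let $h_k=S^{p-2}\sum_{I\in\TT\cap\Dd_k}s_I\chi_I$. Stein's inequality for conditional expectations gives
\[
\|\Lambda\|_{p'}=\Big\|\Big(\sum_k(E_kh_k)^2\Big)^{1/2}\Big\|_{p'}\lesssim\Big\|\Big(\sum_kh_k^2\Big)^{1/2}\Big\|_{p'}=\|S\|_p^{p-1}.
\]
Write $\nu=w\mu$. Integrating (P3) against an optimal coupling, we get
\[
\int f\,d(\nu-\mu)\lesssim WG,\qquad G:=\Big(\int g^{p'}(1+w)\,d\mu\Big)^{1/p'}.
\]
By \eqref{eq:binom}, $\E w(x)^4\lesssim1$ for every $x$. Moreover, $g(x)$ is a seminorm of the vector $(\sigma_I)$, so all its moments are comparable by Kahane's inequality. The inequalities of Minkowski and H\"older, followed by \eqref{eq:test}, therefore give
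\[
\|G^{p'}\|_{L^2(\Prob)}\le\int\|g(x)^{p'}\|_{L^4(\Prob)}\|1+w(x)\|_{L^4(\Prob)}\,d\mu(x)\lesssim\E\|g\|_{p'}^{p'}\lesssim\|S\|_p^p.
\]
That is, $\|G\|_{L^{2p'}(\Prob)}\lesssim\|S\|_p^{p-1}$. For $\lambda>0$ we have $G\le\lambda+G^2/\lambda$, and so, by \eqref{eq:upper},
\[
\|S\|_p^p\lesssim\E[WG]\le\lambda\E W+\lambda^{-1}\|W\|_{L^p(\Prob)}\|G\|^2_{L^{2p'}(\Prob)}\lesssim\lambda\E W+\lambda^{-1}\|S\|_p^{2p-1}.
\]
Taking $\lambda$ to be a large multiple of $\|S\|_p^{p-1}$ yields $\E W\gtrsim\|S\|_p$.

\medskip\noindent\emph{The case $p=1$.} We use a Lipschitz truncation, as in \cite[Section~5]{AST}. Choose $a_I=s_I$, so that $\Lambda=S$. By (P3), $f$ is $C\lambda$-Lipschitz on $\{g\le\lambda\}$. Let $f_\lambda$ be a $C\lambda$-Lipschitz function on $X$ that agrees with $f$ there. Then $|D(f-f_\lambda)|\lesssim g\chi_{\{g>\lambda\}}\le g^2/\lambda$ a.e. Applying Proposition~\ref{prop:field} to $f-f_\lambda$, we obtain
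\[
\int f\,d(\nu-\mu)\lesssim\lambda W+\lambda^{-1}\|V\|_2\|g\|_4^2.
\]
Taking expectations gives $\|S\|_2^2\lesssim\lambda\E W+\lambda^{-1}\|S\|_2\|S\|_4^2$. Now take $\lambda$ to be a large multiple of $\|S\|_4^2/\|S\|_2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $p>2$ and $\tilde q>p'$, and choose $p'<b<\min\{\tilde q,2\}$. On $[-1/2,1/2]$, let $\mu$ have density proportional to $|x|^{b-1}$. This is an $A_{\tilde q}$ weight, so $\mu$ is doubling and supports a $(1,\tilde q)$-Poincar\'e inequality. Since $\mu(B(x,r))\gtrsim r^b$, we have $S_n\lesssim n^{-1/2}$.

However, for large $n$, with probability bounded below the right half of the interval has $\mu_n$-measure at least $1/2+n^{-1/2}$. Then $\mu$-mass $n^{-1/2}$ must cross the origin, and half of it starts at distance at least $cn^{-1/(2b)}$ from the origin. So $\E W_p(\mu_n,\mu)\gtrsim n^{-(1/p+1/b)/2}$. As $1/p+1/b<1$, \eqref{eq:main} fails.
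\end{remark}

\section{Bottleneck matching and the covering radius}\label{sec:bottleneck}

From now on, $X$ supports a $(1,1)$-Poincar\'e inequality, and $\nu_m:=\nu_{\Dd_m}$. By \eqref{eq:telescope} and \eqref{eq:child} with $q=1$, we have $\int f\,d(\nu_m-\mu)\lesssim K_m\|\Lip f\|_1$, where
\[
K_m:=\sup_{x\in X}\sum_{k<m}\ \sum_{I\in\Dd_k:\,x\in B_I}\ \sum_{J\in\ch(I)}\frac{\ell(I)|\Delta_J|}{\mu(I)}.
\]
Lemma~\ref{lem:transport}(ii) therefore shows that
\begin{equation}\label{eq:Km}
W_\infty(\mu_n,\mu)\lesssim\delta^m+K_m\qquad\text{whenever }\nu_m\ge\mu/2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $1<\gamma<\alpha/2$ and $m\ge0$. Consider the event that
\begin{equation}\label{eq:good}
|\mu_n(J)-\mu(J)|\le\tfrac12\delta^{\gamma(m-k)}\mu(J)\qquad\text{for all }J\in\Dd_k,\ k\le m.
\end{equation}
On this event, $\nu_m\ge\mu/2$ and $K_m\lesssim\sum_{k<m}\delta^k\delta^{\gamma(m-k)}\lesssim\delta^m$. Hence $W_\infty(\mu_n,\mu)\le C_1\delta^m$ for some $C_1\ge1$.

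Given $J\in\Dd_k$, choose $L\in\Dd_m$ inside $J$. By \eqref{eq:growth}, $\mu(J)\gtrsim\delta^{-\alpha(m-k)}\mu(L)$. Since $\alpha>2\gamma$, Chernoff's bound shows that \eqref{eq:good} fails for $J$ with probability at most
\[
2\exp\big(-n\mu(J)\delta^{2\gamma(m-k)}/12\big)\le2\exp\big(-c_1(m-k+1)n\mu(L)\big),
\]
for some $0<c_1\le1$. Put $\Phi_m:=\sum_{L\in\Dd_m}e^{-c_1n\mu(L)}$. If $\Phi_m\le1/2$, summing geometric series bounds the total probability of failure by $4\Phi_m$. So in every case,
\begin{equation}\label{eq:Phi1}
\Prob(W_\infty(\mu_n,\mu)>C_1\delta^m)\le4\min\{1,\Phi_m\}.
\end{equation}

By \eqref{eq:growth}, there is $0<\eta<1/3$, determined by the data, such that each closed ball $\overline B(z_L,\eta\delta^m)$, $L\in\Dd_m$, has measure at most $c_1\mu(L)/2$. Such a ball misses the sample with probability at least $e^{-c_1n\mu(L)}$. The balls are disjoint, so these events are pairwise negatively correlated. The number $Y$ of empty balls thus satisfies $\E Y\ge\Phi_m$ and $\E Y^2\le\E Y+(\E Y)^2$. Consequently,
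\begin{equation}\label{eq:Phi2}
\Prob(R_n>\eta\delta^m)\ge\Prob(Y>0)\ge\tfrac12\min\{1,\Phi_m\}.
\end{equation}
Let $C=C_1/(\eta\delta)$. If $h\le\eta$, the theorem follows from \eqref{eq:Phi1} and \eqref{eq:Phi2} with $\eta\delta^{m+1}<h\le\eta\delta^m$. If $h>\eta$, then $Ch>1$ and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}, except the lower bound in (iii)]
Since $W_1\le W_\infty\le1$, Corollary~\ref{cor:AKT} proves the lower bound in (i). It also settles the whole theorem for bounded $n$, so let $n$ be large. The family $\Dd_m$ consists of about $\delta^{-mQ}$ cubes, each of measure about $\delta^{mQ}$.

If $Q>2$, then \eqref{eq:growth} holds with $\alpha=Q$. We have $\Phi_m\le1/n$ when $\delta^{mQ}$ is a large multiple of $\log n/n$, and $\Phi_m\ge1$ when it is a small multiple. So (ii) follows from \eqref{eq:Phi1} and \eqref{eq:Phi2}.

Let $Q\le2$, and let $m$ be the largest integer with $n\delta^{mQ}\ge C_2\log n$. For $C_2$ large, Chernoff's bound shows that the event $\mathcal E=\{\mu/2\le\nu_m\le2\mu\}$ has probability at least $1-1/n$. For $I\in\Dd_k$, $k<m$, and $J\in\ch(I)$, put
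\[
Y_J:=\chi_{\{\mu_n(I)\le2\mu(I)\}}|\Delta_J|\sqrt{n/\mu(I)}.
\]
By \eqref{eq:binom}, $\Prob(Y_J>t\,|\,\FF_k)\le2e^{-t^2}$. On $\mathcal E$, the term of $K_m$ corresponding to $J$ equals $s_IY_J$, and $s_I\simeq n^{-1/2}\delta^{k(1-Q/2)}$.

If $Q<2$, we use $\E\max_{J\in\Dd_{k+1}}Y_J\lesssim\sqrt{k+1}$ to get
\[
\E[K_m\chi_{\mathcal E}]\lesssim n^{-1/2}\sum_{k\ge0}\delta^{k(1-Q/2)}\sqrt{k+1}\lesssim n^{-1/2}.
\]
If $Q=2$, then for $L\in\Dd_m$ let $\Sigma_L$ be the sum of $Y_J$ over all $J\in\ch(I)$ such that $I\in\Dd_k$, $k<m$, and $B_I$ meets $L$. Each $k$ contributes boundedly many terms, and they are $\FF_{k+1}$-measurable. Successive conditioning and H\"older's inequality give $\E e^{\Sigma_L}\le C^m$. Hence
\[
\sqrt n\,\E[K_m\chi_{\mathcal E}]\lesssim\E\max_L\Sigma_L\le\log\sum_L\E e^{\Sigma_L}\lesssim m\lesssim\log n.
\]
Since $\delta^m\simeq(\log n/n)^{1/Q}$, the upper bounds in (i) and (iii) follow from \eqref{eq:Km}.
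\end{proof}

\section{The Leighton--Shor lower bound}\label{sec:LS}

In this section $\mu$ is Ahlfors $2$-regular. We construct a random set whose boundary is small on average, and show that its law is spread out at every scale. The majorizing measure theorem then finds a set of this kind that contains too many sample points.

We begin with the form of \cite[Lemma~3.1]{KLLZ} that we need, and include a short proof.

\begin{lemma}\label{lem:mixed}
For $0<\lambda\le1/2$ there is $\kappa>0$, determined by $\lambda$ and the data, with the following property. Let $\lambda\le\mu(A)\le1-\lambda$, let $0<r\le1$, and let $Z$ be a maximal $r$-separated set. Then at least $\kappa/r$ points $z\in Z$ satisfy
\begin{equation}\label{eq:mixed}
\min\{\mu(B(z,4r)\cap A),\,\mu(B(z,4r)\setminus A)\}\ge\kappa r^2.
\end{equation}
\end{lemma}

\begin{proof}
Here constants may depend on $\lambda$. Partition $X$ into cells with $B(z,r/2)\subset C_z\subset B(z,r)$. Let $U$ be the union of the cells in which the density of $A$ exceeds $1-\lambda/2$. Let $U_0$ be the union of those in which it lies in $[\lambda/2,1-\lambda/2]$. Then $\mu(U)+\mu(U_0)\ge\lambda/2$ and $\mu(X\setminus U)\ge\lambda/2$. If $\mu(U_0)\ge\lambda/4$, then $U_0$ contains at least $cr^{-2}$ cells, and their centers satisfy \eqref{eq:mixed}.

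Otherwise $\mu(U)\ge\lambda/4$. Put $E=\{x\notin U:\dist(x,U)<r\}$ and $u=(1-\dist(\cdot,U)/r)_+$. If $\mu(E)<\lambda/4$, then $u$ takes each of the values $0$ and $1$ on a set of measure at least $\lambda/4$. The Poincar\'e inequality then gives $1\lesssim\mu(E)/r$. So in either case $\mu(E)\gtrsim r$, and $E$ meets at least $c/r$ cells. If $C_z$ is one of them, then $C_z$ is not a cell of $U$, while $B(z,4r)$ contains a cell of $U$. Hence $z$ satisfies \eqref{eq:mixed}.
\end{proof}

Let $N$ be a large integer, and put $\eps:=N^{-1/2}$ and $r_k:=2^{-k}$. For $1\le k\le N$, choose a maximal $r_k$-separated set $Z_k$, and define
\[
\psi_{k,z}:=\min\{r_k,\,(5\tau r_k-d(\cdot,z))_+\},\qquad z\in Z_k.
\]
This $1$-Lipschitz function equals $r_k$ on $B(z,4\tau r_k)$ and vanishes outside $B(z,5\tau r_k)$. For each $k$, the latter balls have bounded overlap.

Fix $x_0,x_1$ with $d(x_0,x_1)=1$. On an auxiliary probability space, with probability $\mathbf P$ and expectation $\mathbf E$, take independent symmetric signs $\sigma_{k,z}$ and an independent level $t$, uniform on $[1/3,2/3]$. Define
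\[
F:=d(\cdot,x_0)+\eps\sum_{k=1}^N\sum_{z\in Z_k}\sigma_{k,z}\psi_{k,z},\qquad A:=\{F<t\}.
\]
For large $N$ we have $|F-d(\cdot,x_0)|\le C\eps\le1/6$, so $A$ contains $B(x_0,1/6)$ and misses $B(x_1,1/6)$. Thus $\lambda\le\mu(A)\le1-\lambda$ for a fixed $\lambda>0$ determined by the data. For $h>0$, let $\partial_hA$ be the set of points at distance at most $h$ from both $A$ and $X\setminus A$.

\begin{lemma}\label{lem:boundary}
There is $K$, determined by the data, such that each of the events
\[
\mathcal G_k:=\Big\{\int_{\{|F-t|\le2\eps r_k\}}(\Lip F)^2d\mu\le K\eps r_k\Big\},\qquad\{\mu(\partial_hA)\le Kh\},
\]
where $1\le k\le N$ and $0<h\le1$, has probability at least $0.95$.
\end{lemma}

\begin{proof}
By (P2) and the orthogonality of the signs, $\mathbf E(\Lip F(x))^2\lesssim1+\eps^2N=2$ for a.e.\ $x$. Averaging first over $t$, we see that the integral defining $\mathcal G_k$ has mean at most $C\eps r_k$.

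Next, $\eps^2\sum_{k,z}(\psi_{k,z}(y)-\psi_{k,z}(y'))^2\lesssim d(y,y')^2$, so $F$ has subgaussian increments with respect to $Cd$. For $u\le2h$, the ball $B(x,2h)$ can be covered by $C(h/u)^2$ balls of radius $u$. Dudley's entropy bound therefore gives
\[
\mathbf E\sup_{B(x,2h)}|F-F(x)|\lesssim h.
\]
If $x\in\partial_hA$, then $|t-F(x)|$ is at most this supremum. Hence $\mathbf E\mu(\partial_hA)\lesssim h$. Both claims follow from Markov's inequality.
\end{proof}

The following small ball estimate is the main step.

\begin{lemma}\label{lem:small}
There are $c_1,c_2>0$, determined by the data, such that for $1\le k\le N$ and every Borel set $A_0$ with $\lambda\le\mu(A_0)\le1-\lambda$,
\[
\mathbf P\big(\mathcal G_k\cap\{\mu(A\triangle A_0)\le c_1\eps r_k\}\big)\le e^{-c_2/r_k}.
\]
\end{lemma}

\begin{proof}
Write $r=r_k$. By Lemma~\ref{lem:mixed} and doubling, we can select $M\ge c/r$ points $z\in Z_k$ that satisfy \eqref{eq:mixed} for $A_0$ and whose balls $B(z,5\tau r)$ are disjoint. Condition on $t$ and on all signs except the $M$ selected signs $\sigma_{k,z}$. We claim that any two choices of the selected signs for which the event occurs differ in at most $M/4$ places. By Hoeffding's inequality, the conditional probability is then at most $e^{-M/8}$, as required.

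Let $(F,A)$ and $(F',A')$ come from two such choices. Call a selected point $z$ \emph{regular} if
\[
\mu\big((A\triangle A_0)\cap B(z,4r)\big)\le\frac{\kappa r^2}2
\quad\text{and}\quad
\int_{B(z,4\tau r)\cap\{|F-t|\le2\eps r\}}(\Lip F)^2d\mu\le\frac{16K\eps r}{M}.
\]
The number of other selected points is at most $2c_1/(\kappa r)+M/16$, which is at most $M/8$ if $c_1$ is small.

Suppose that $z$ is regular and that the two signs at $z$ differ. Then $F'-F$ is the constant $2\eps r$ or $-2\eps r$ on $B:=B(z,4\tau r)$. Hence
\[
H:=(A\triangle A')\cap B=\{a\le F<a+2\eps r\}\cap B,\qquad\text{where }a\in\{t-2\eps r,\,t\}.
\]
We show that
\begin{equation}\label{eq:H}
\mu(H)\ge c_3\eps r^2,
\end{equation}
with $c_3$ independent of $c_1$. We may assume that $\mu(H)<\kappa r^2/4$. The function $u=\min\{1,(F-a)_+/(2\eps r)\}$ equals $0$ on $(B\cap A)\setminus H$ and $1$ on $B\setminus(A\cup H)$. By \eqref{eq:mixed} and regularity, both sets meet $B(z,4r)$ in measure at least $\kappa r^2/4$. Also $\Lip u=0$ a.e.\ in $B\setminus H$. The Poincar\'e inequality and the Cauchy--Schwarz inequality give
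\[
1\lesssim r\fint_B\Lip u\,d\mu\lesssim\frac1{\eps r^2}\int_H\Lip F\,d\mu\lesssim\frac{\mu(H)^{1/2}(\eps r^2)^{1/2}}{\eps r^2},
\]
which is \eqref{eq:H}.

If the two choices differ in more than $M/4$ places, then at least $M/8$ of these are regular, and $\mu(A\triangle A')\ge c_3\eps r^2M/8\gtrsim\eps r$. For small $c_1$, this contradicts $\mu(A\triangle A')\le2c_1\eps r$.
\end{proof}

We use two published theorems. Let $\Gamma$ be a standard Gaussian vector in a finite-dimensional Hilbert space $\mathcal H$. Talagrand's majorizing measure theorem \cite[Theorem~2.4.1]{Ta} provides, for every bounded $T\subset\mathcal H$, nonempty subsets $T_j\subset T$ with at most $2^{2^j}$ elements such that
\begin{equation}\label{eq:MMT}
\sup_{v\in T}\sum_{j\ge0}2^{j/2}\dist(v,T_j)\le C\,\E\sup_{v\in T}\langle\Gamma,v\rangle.
\end{equation}
Bentkus' theorem \cite{Be} states that if $\zeta_i\in\mathcal H$ are i.i.d.\ with mean zero and identity covariance, and $\Gamma_n=n^{-1/2}\sum_{i=1}^n\zeta_i$, then for every closed convex set $E$,
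\begin{equation}\label{eq:Bentkus}
|\Prob(\Gamma_n\in E)-\Prob(\Gamma\in E)|\le C(\dim\mathcal H)^{1/4}n^{-1/2}\,\E\|\zeta_1\|^3.
\end{equation}
In both statements $C$ is absolute.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:infty}(iii)]
Let $n$ be large. Take $N=\lfloor\frac1{20}\log_2n\rfloor$, choose $m$ with $\delta^m\simeq n^{-1/10}$, and put $h=\eta N^{3/4}n^{-1/2}$. The constant $0<\eta\le1$ will be fixed at the end, and no other constant depends on it. Let $\mathcal A$ be the family of possible values of $A$ that satisfy
\[
\mu(\partial_hA)\le Kh\qquad\text{and}\qquad\mu(\partial_{4\delta^m}A)\le4K\delta^m.
\]
By Lemma~\ref{lem:boundary}, $\mathbf P(A\in\mathcal A)\ge0.9$.

Let $\mathcal H\subset L^2(\mu)$ consist of the functions of mean zero that are constant on each cube of $\Dd_m$. Let $v_A$ be the orthogonal projection of $\chi_A$ onto $\mathcal H$, and set $T=\{v_A:A\in\mathcal A\}$. The functions $v_A$ and $\chi_A-\mu(A)$ differ by at most $1$, and only on $\partial_{4\delta^m}A$. Moreover, $(\mu(A)-\mu(A'))^2\le(1-2\lambda)\mu(A\triangle A')$. Hence, for $A,A'\in\mathcal A$,
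\begin{equation}\label{eq:sep}
\|v_A-v_{A'}\|_2\ge\big(2\lambda\mu(A\triangle A')\big)^{1/2}-4(K\delta^m)^{1/2}.
\end{equation}

Take the sets $T_j$ of \eqref{eq:MMT}, and represent each of their elements by a member of $\mathcal A$. Fix $k_0\ge1$ such that $2^{2^j}\exp(-c_22^{j+k_0})\le0.1$ for all $j\ge0$. Let $0\le j\le N-k_0$ and $k=j+k_0$. By Lemmas~\ref{lem:boundary} and \ref{lem:small}, with probability at least $0.7$ we have $A\in\mathcal A$ and $\mu(A\triangle A_0)>c_1\eps r_k$ for every representative $A_0$ of $T_j$. Since $\delta^m=o(\eps r_N)$, \eqref{eq:sep} then gives $2^{j/2}\dist(v_A,T_j)\gtrsim\sqrt\eps$. Summing over $j$, taking the expectation over the event $\{A\in\mathcal A\}$, and using \eqref{eq:MMT}, we obtain
\[
\E\sup_{v\in T}\langle\Gamma,v\rangle\gtrsim(N-k_0)\sqrt\eps\gtrsim N^{3/4}.
\]
The supremum has variance at most $1$, because $\|v\|_2\le1$ on $T$. So, for some $c_4>0$, it exceeds $2c_4N^{3/4}$ with probability tending to $1$.

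Now let $\zeta_i=\chi_I/\mu(I)-1$, where $I\in\Dd_m$ contains $\xi_i$. Then $\langle\zeta_i,v\rangle=v(\xi_i)$ for $v\in\mathcal H$, so $\zeta_i$ has mean zero and identity covariance. Also $\|\zeta_i\|_2\lesssim\delta^{-m}$ and $\dim\mathcal H\lesssim\delta^{-2m}$. The right side of \eqref{eq:Bentkus} is therefore $O(n^{-3/20})$. Apply \eqref{eq:Bentkus} to the convex set $\{y:\sup_{v\in T}\langle y,v\rangle\le2c_4N^{3/4}\}$, and note that
\[
\langle\Gamma_n,v_A\rangle=\sqrt n\,(\nu_m(A)-\mu(A)).
\]
With probability tending to $1$, we find $A\in\mathcal A$ with $\nu_m(A)-\mu(A)>2c_4N^{3/4}n^{-1/2}$. We choose it as a function of the numbers $n_I$, $I\in\Dd_m$. Given these numbers, $\mu_n(A)$ has mean $\nu_m(A)$ and variance at most $1/n$. By Chebyshev's inequality, with probability tending to $1$,
\[
\mu_n(A)-\mu(A)>c_4N^{3/4}n^{-1/2}.
\]
On the other hand, $W_\infty(\mu_n,\mu)\le h$ implies $\mu_n(A)-\mu(A)\le\mu(\partial_hA)\le K\eta N^{3/4}n^{-1/2}$. Taking $\eta=\min\{1,c_4/K\}$, we conclude that $W_\infty(\mu_n,\mu)>h$ with probability tending to $1$, at a rate determined by the data.
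\end{proof}

\section{A Laakso space with a full logarithm}\label{sec:laakso}

We use a space of the type introduced by Laakso \cite{La}. Let $X_0=[0,1]$, regarded as a single edge with Lebesgue measure. To obtain $X_{k+1}$, take two copies of $X_k$, each with half the measure, and glue them along the midpoints of all edges. Explicitly, $X_k$ is the quotient of $[0,1]\times\{0,1\}^k$ in which $(t,w)$ and $(t,w')$ are identified when, for some $j\le k$, the number $t$ is an odd multiple of $2^{-j}$ and $w,w'$ differ only in the $j$th letter. We give $X_k$ its path metric. Its edges are the sets $I\times\{w\}$, where $I$ is a closed dyadic interval of length $2^{-k}$. Each edge has measure $4^{-k}$, and each vertex has degree at most $4$.

The projection $X_{k+1}\to X_k$ is open, measure preserving and isometric on edges, and its fibers have diameter at most $2^{-k}$. Near a vertex of $X_{k+1}$, it has the same multiplicity over each direction at the image point. So this is an admissible inverse system in the sense of Cheeger and Kleiner. By their theorem \cite[Theorem~1.1]{CK}, the inverse limit $(X,d,\mu)$ of such a system is doubling and supports a $(1,1)$-Poincar\'e inequality.

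The space $X$ is compact, and the projections $\pi_k:X\to X_k$ are $1$-Lipschitz. Call the preimage of an edge of $X_k$ a \emph{$k$-cell}. It has measure $4^{-k}$ and diameter at most $C2^{-k}$, and a ball of radius $2^{-k}$ meets boundedly many $k$-cells. Thus $\mu$ is Ahlfors $2$-regular.

\begin{proof}[Proof of Theorem~\ref{thm:laakso}]
By Theorem~\ref{thm:infty}, it suffices to prove the lower bound for large $n$. Let $N=\lfloor\frac14\log_2n\rfloor$, and now let $\FF_k$ be generated by the numbers of sample points in the $k$-cells.

For each word $w\in\{0,1\}^k$ we select a dyadic interval $I_w$ of length $2^{-k}$, starting from $I_\varnothing=[0,1]$. Call the $2^k$ edges $I_w\times\{w\}$ \emph{active}, and let $C_w$ be the corresponding cells. If $\mu_n(C_w)\ge\mu(C_w)$, let $I_{w0}=I_{w1}$ be the right half of $I_w$. Otherwise, let both be the left half. The active edges of $X_{k+1}$ are thus $\FF_k$-measurable.

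Define $f_k(t,w)$ to be $1$ to the left of $I_w$, $0$ to the right, and affine on $I_w$ with boundary values $1$ and $0$. This respects the identifications. Indeed, if $t$ is an odd multiple of $2^{-j}$, then $t$ is not interior to $I_{w_1\dots w_j}$. That interval contains $I_w$ and does not depend on $w_j$, so $f_k(t,w)$ does not depend on $w_j$ either. Hence $f_k$ is a $2^k$-Lipschitz function on $X_k$, constant on each inactive edge. We regard it as a function on $X$.

The difference $f_{k+1}-f_k$ is $\FF_k$-measurable and vanishes outside the cells $C_w$, $w\in\{0,1\}^k$. Its average over $C_w$ is $1/4$ if the right half was chosen and $-1/4$ otherwise. Therefore
\[
\E\Big[\int(f_{k+1}-f_k)\,d(\mu_n-\mu)\,\Big|\,\FF_k\Big]=\frac14\sum_{w\in\{0,1\}^k}|\mu_n(C_w)-\mu(C_w)|.
\]
Let $1\le k<N$. Given $\FF_{k-1}$, the cell $C_w$ is determined, and $n\mu_n(C_w)$ is binomial with success probability $1/4$. The number of trials is the number of sample points in the parent $(k-1)$-cell. Since $4^N\le\sqrt n$, Chernoff's bound shows that, with probability at least $1/2$, every $(k-1)$-cell contains at least $n4^{-k}$ points. By \eqref{eq:anti}, each of the $2^k$ terms has mean at least $c2^{-k}n^{-1/2}$. Summing over $k$, and using $\E\int f_0\,d(\mu_n-\mu)=0$, we get
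\begin{equation}\label{eq:gain}
\E\int f_N\,d(\mu_n-\mu)\gtrsim Nn^{-1/2}.
\end{equation}

On the other hand, let $h=W_\infty(\mu_n,\mu)$, and choose $0\le k\le N$ with $2^{-k}\simeq\max\{h,2^{-N}\}$. If $d(x,y)\le h$, then $|f_N(x)-f_N(y)|\le\min\{1,2^Nh\}$. This difference vanishes unless $\pi_Nx$ is within $h$ of an active edge of $X_N$. In that case $\pi_kx$ is within $C2^{-k}$ of one of the $2^k$ active edges of $X_k$. The set of such $x$ has measure at most $C2^{-k}$. Integrating against an optimal coupling gives
\[
\int f_N\,d(\mu_n-\mu)\lesssim\min\{1,2^Nh\}\max\{h,2^{-N}\}=h.
\]
Together with \eqref{eq:gain}, this proves that $\E W_\infty(\mu_n,\mu)\gtrsim(\log n)n^{-1/2}$.
\end{proof}

\end{document}
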